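\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sign}{sign}

\title{Sharp minimax estimation of discrete multiply monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the total variation minimax risk for $\ell$-monotone densities on $\{1,\dots,k\}$ within a universal constant factor, for all $k$, all sample sizes and all $1\le\ell\le\infty$. This proves a conjecture of Devroye and Reddad in a form that is uniform in $\ell$. In each of the three regimes of the problem we then find the risk within a factor $1+o(1)$. In the main regime, the leading constant is the value of a white noise problem when $\ell$ is fixed, and is explicit when $\ell\to\infty$.
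\end{abstract}

\noindent\textbf{Keywords:} density estimation, minimax theory, discrete distribution, multiply monotone density, completely monotone density, exact constant.

\tableofcontents

\section{Introduction}

In \emph{density estimation}, one sees $n$ independent draws from an unknown member of a known class of densities and tries to recover that member. The \emph{minimax risk} of the class is the least worst-case error that an estimate can have. One first asks for its order of magnitude in terms of $n$ and the parameters of the class, and then for its leading constant. We study both questions for a hierarchy of shape constraints. A density is \emph{$\ell$-monotone} if its derivatives, or differences, alternate in sign up to order $\ell$. The cases $\ell=1$, $\ell=2$ and $\ell=\infty$ give the non-increasing, the non-increasing convex, and the completely monotone densities.

The subject goes back to Grenander~\cite{grenander}. For bounded non-increasing densities on an interval, Birg\'e~\cite{birge1,birge2} obtained upper and lower bounds on the $L_1$ minimax risk which differ by a factor of ten. For continuous $\ell$-monotone densities with $\ell$ fixed, maximum likelihood was studied by Balabdaoui and Wellner~\cite{bw} and by Gao and Wellner~\cite{gw}. Chan, Diakonikolas, Servedio and Sun~\cite{cdss} used piecewise polynomials to learn bounded $\ell$-monotone densities on $[0,1]$ to accuracy $\alpha$ from $\widetilde O(\ell\alpha^{-2-1/\ell})$ samples; see also~\cite{adls}. Shape-constrained estimates in the discrete case were studied by Jankowski and Wellner~\cite{jw} and Giguelay~\cite{giguelay}.

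The closest work to ours is that of Devroye and Reddad~\cite{dr}. Using recursive partitions, which were studied further in~\cite{dh}, they found the minimax risk on $\{1,\dots,k\}$ within constant factors for $\ell=1,2$ and large $n$. They conjectured that for each fixed $\ell$ its order is
\begin{equation}\label{eq:conj}
\sqrt{k/n},\qquad \left(\frac{\log(k/n^{1/(2\ell+1)})}{n}\right)^{\ell/(2\ell+1)},\qquad\text{or}\qquad 1,
\end{equation}
according as $k$ is at most of order $n^{1/(2\ell+1)}$, is intermediate, or is exponentially large in $n$. The constants in the conjecture may depend on $\ell$.

In this work we strengthen these statements in two ways. First, we give a single formula for the risk which holds within universal constants for all $n$, $k$ and $\ell$. It contains \eqref{eq:conj}, and it describes the passage from these polynomial rates to the nearly parametric rate of the completely monotone class. Second, inside each of the three regimes we replace the constant factors by $1+o(1)$, uniformly in $\ell$. This sharpens the theorems of~\cite{dr} also for $\ell=1,2$. For finite $\ell$, the constant in the middle regime is characterized by a variational problem, which we do not solve in closed form.

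Several of our tools are classical. Intervals of geometrically growing length come from Birg\'e~\cite{birge2}, and minimum distance fitting of piecewise polynomials from~\cite{dl,cdss}. Band-limited kernels were used to obtain exact constants for analytic classes by Hasminskii and Ibragimov~\cite{hi}; see also Guerre and Tsybakov~\cite{gt}. Our lower bounds use the method of Ziv and Zakai~\cite{zz} and, for fixed $\ell$, least favorable priors in the spirit of Donoho and Johnstone~\cite{dj}.

\section{Preliminaries and summary}

Write $[k]=\{1,\dots,k\}$ and $\nabla f(x)=f(x)-f(x+1)$. For $k\ge2$ and $\ell\in\{1,2,\dots\}\cup\{\infty\}$, let $\sF_{k,\ell}$ be the class of probability vectors $f$ on $[k]$ such that
\[
\nabla^jf(x)\ge0\qquad\text{for all integers $0\le j\le\ell$ and $1\le x\le k-j$.}
\]
As in~\cite{dr}, an estimate $\hat f_n$ is an $\R^k$-valued function of independent samples $X_1,\dots,X_n$ from $f$, we put $\TV(f,g)=\|f-g\|_1/2$, and
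\[
\sR_n(\sF_{k,\ell})=\inf_{\hat f_n}\sup_{f\in\sF_{k,\ell}}\E\,\TV(\hat f_n,f).
\]
Requiring $\hat f_n$ to be a probability vector would change the risk by a factor of at most two. The empirical density is denoted by $\hat p_n$. Logarithms are natural, $a\asymp b$ means that $a/b$ lies between two positive constants, and $a\sim b$ means that $a/b\to1$.

Our results are expressed through the function
\[
\Lambda_\ell(w)=\prod_{j=1}^{\ell}\left(1+\frac{w^2}{j^2}\right)^{1/2},\qquad\text{for which}\qquad\Lambda_\infty(w)^2=\frac{\sinh\pi w}{\pi w}.
\]
Let $\omega=\omega(n,k,\ell)>0$ be the solution of
\begin{equation}\label{eq:omega}
\Lambda_\ell(\omega)^2\,\omega\log(1+k/\omega)=n.
\end{equation}
It is unique, because the left side increases from $0$ to $\infty$. Throughout the paper,
\[
D=\omega\log(1+k/\omega),\qquad L=\log(k/\omega),\qquad\eps=\frac1{\Lambda_\ell(\omega)}=\sqrt{\frac Dn}.
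\]
Informally, an $\ell$-monotone density can oscillate at frequency $w$ in the variable $\log x$ with relative amplitude $1/\Lambda_\ell(w)$. Then $\omega$ is the highest frequency worth estimating, and $D$ is the effective dimension.

\begin{thm}\label{thm:rate}
There is a universal constant $C$ such that, for all $n\ge1$, $k\ge2$ and $1\le\ell\le\infty$,
\[
\eps/C\le\sR_n(\sF_{k,\ell})\le C\eps.
\]
\end{thm}

To describe the leading constants, fix $\ell<\infty$ and let $\sP$ be the space of polynomials of degree less than $\ell$. For a compactly supported measure $\mu\ge0$ of finite mass $|\mu|$, set
\[
g_\mu(t)=\int_{s>t}\frac{(s-t)^{\ell-1}}{(\ell-1)!}\,\mu(ds).
\]
For an integer $T\ge1$, suppose that we observe $dY=(g_\mu+P)\,dt+dW$ on $[0,T]$, where $W$ is a standard Brownian motion, $\mu$ is supported on $[0,T]$, and $P\in\sP$. Define
\[
\rho(T)=\inf_{\hat g}\sup_{\mu,P}\bigl\{\E\|\hat g(Y)-g_\mu-P\|_{L_1[0,T]}-|\mu|\bigr\}.
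\]
This is non-negative (take $\mu=0$), finite (see Section~\ref{sec:fixed}), and subadditive in $T$ (estimate separately on two subintervals). So $\gamma_\ell=\lim_{T\to\infty}\rho(T)/T$ exists. Put
\[
c_\ell=\frac12\inf_{z>0}\bigl(z^{-\ell}+\gamma_\ell\sqrt z\bigr)=\Bigl(\ell+\frac12\Bigr)\Bigl(\frac{\gamma_\ell}{2\ell}\Bigr)^{2\ell/(2\ell+1)},\qquad c_\infty=\frac1{\pi\sqrt2}.
\]

\begin{thm}\label{thm:exact}
The constants $c_\ell$ are positive and converge to $c_\infty$. The following hold along any sequence of triples $(n,k,\ell)$, in which $\ell$ may vary and may be infinite.
\begin{enumerate}
\item[(i)] If $k/\omega\to0$, then $\sR_n(\sF_{k,\ell})\sim\sqrt{(k-1)/(2\pi n)}$.
\item[(ii)] If $k/\omega\to\infty$ and $\omega\to\infty$, then $\sR_n(\sF_{k,\ell})\sim c_\ell\,\eps$.
\item[(iii)] If $\omega\to0$, then $\sR_n(\sF_{k,\ell})\to1/2$.
\end{enumerate}
\end{thm}

The expression in (i) is also the asymptotic risk of the class of all densities on $[k]$; see~\cite{kops}. To prove (ii), it suffices by passing to subsequences to show that $\sR_n/\eps\to c_\ell$ when $\ell$ is fixed and finite, and that $\sR_n/\eps\to c_\infty$ when $\ell\to\infty$, the value $\ell=\infty$ being allowed. A diagonal argument then gives $c_\ell\to c_\infty$, and Theorem~\ref{thm:rate} gives $c_\ell>0$.

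Here are some consequences in which $\omega$ does not appear.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] For $\alpha$ below a universal constant, the least $n$ with $\sR_n(\sF_{k,\ell})\le\alpha$ is, within universal constant factors,
\[
\frac{w\log(1+k/w)}{\alpha^2},\qquad\text{where } w=\ell(\alpha^{-1/\ell}-1),
\]
and $w=\log(1/\alpha)$ if $\ell=\infty$.
\item[(b)] For fixed $\ell<\infty$, the conjecture \eqref{eq:conj} holds. If $k/n^{1/(2\ell+1)}\to\infty$ and $\log k=o(n)$, then
\[
\sR_n(\sF_{k,\ell})\sim c_\ell\,(\ell!)^{1/(2\ell+1)}\left(\frac{\log(k/n^{1/(2\ell+1)})}{n}\right)^{\ell/(2\ell+1)}.
\]
\item[(c)] If $k/\log n\to\infty$ and $\log k=o(n)$, then
\[
\sR_n(\sF_{k,\infty})\sim\sqrt{\frac{\log(n/\log k)\,\log(k/\log n)}{2\pi^3n}}.
\]
\end{enumerate}
\end{cor}

\begin{lem}\label{lem:Lambda}
For $w,z\ge1$, with the usual limits when $\ell=\infty$,
\[
\Bigl(1+\frac w{6\ell}\Bigr)^\ell\le\Lambda_\ell(w)\le\Bigl(1+\frac{6w}\ell\Bigr)^\ell\le e^{6w},\qquad\Lambda_\ell(zw)\ge z^{\min(\ell,\lfloor w\rfloor)/2}\Lambda_\ell(w).
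\]
\end{lem}
\begin{proof}
If $w\le\ell$, then $2^{\lfloor w\rfloor/2}\le\Lambda_\ell(w)\le\Lambda_\infty(w)\le e^{\pi w/2}$. If $w\ge\ell$, then $(1+w^2/\ell^2)^{\ell/2}\le\Lambda_\ell(w)\le(\ell+w)^\ell/\ell!\le(2ew/\ell)^\ell$. These imply the first claim. For the second, apply $(1+z^2q)/(1+q)\ge z$, valid for $q\ge1$, to the factors with $j\le w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By Theorem~\ref{thm:rate}, the least $n$ lies, up to rounding, between the values of the left side of \eqref{eq:omega} at the points where $\Lambda_\ell=1/(C\alpha)$ and $\Lambda_\ell=C/\alpha$. By Lemma~\ref{lem:Lambda}, both points are of order $w$.

(b) Let $v=k/n^{1/(2\ell+1)}$ and $u=k/\omega$. If $\omega$ is bounded, then $\eps\asymp1$ and $n=O(\log k)$, in agreement with \eqref{eq:conj}. If $\omega\ge1$, then \eqref{eq:omega} gives $u^{2\ell+1}/\log(1+u)\asymp v^{2\ell+1}$. For $v\le2$ this yields $D\asymp k$. For $v\ge2$ it yields $\log(1+u)\asymp\log v$ and $\eps\asymp\omega^{-\ell}\asymp(n^{-1}\log v)^{\ell/(2\ell+1)}$. Under the last hypotheses of (b), we get $\omega,u\to\infty$, $L\sim\log v$, $\eps\sim\ell!\,\omega^{-\ell}$ and $\omega^{2\ell+1}L\sim(\ell!)^2n$. Now use Theorem~\ref{thm:exact}(ii).

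(c) Here \eqref{eq:omega} reads $\sinh(\pi\omega)\log(1+k/\omega)=\pi n$. Thus $\omega=O(\log n)$, both $\omega$ and $L$ tend to infinity, and $\pi\omega=\log(n/L)+O(1)$. Treating the cases $\log k\le\log^2n$ and $\log k>\log^2n$ separately, we find $L\sim\log(k/\log n)$ and $\pi\omega\sim\log(n/\log k)$.
\end{proof}

Our upper bounds use two published results. The first is the Vapnik--Chervonenkis inequality, combined with the fact that the positivity sets of a vector space $V$ of functions have VC-dimension at most $\dim V$.

\begin{thm}[see Devroye, Lugosi~\cite{dl}]\label{thm:vc}
There is a universal $C$ such that, for every density $f$ and every vector space $V$ of functions on $[k]$,
\[
\E\sup_{g\in V}\Bigl|\sum_{x\colon g(x)>0}(\hat p_n(x)-f(x))\Bigr|\le C\sqrt{\dim V/n}.
\]
\end{thm}

The second is the $L_1$ Berry--Esseen inequality, applied to the test function $|x|$.

\begin{thm}[Goldstein~\cite{goldstein}]\label{thm:clt}
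If $\xi_1,\dots,\xi_n$ are i.i.d., centered, and bounded by $B$ in absolute value, then $\E|n^{-1}\sum_i\xi_i|\le\sqrt{2\E\xi_1^2/(\pi n)}+B/n$.
\end{thm}

Finally, we need to compare sums with integrals. For $a>0$, let $\nu_a$ be the measure with mass $1/(j+a)$ at $\log(j+a)$ for each integer $j\ge0$. Write $\mathrm V(\phi)$ for the variation of a function $\phi$ on $\R$.

\begin{lem}\label{lem:sum}
If $\phi\ge0$, then $\int\phi\,d\nu_a\le\int\phi(u)\,du+\mathrm V(\phi)/a$.
\end{lem}
\begin{proof}
Let $u_j=\log(j+a)$ for $j\ge0$, and $u_{-1}=u_0-1/a$. The mass at $u_j$ is at most $\min(u_j-u_{j-1},1/a)$. Bound $\phi(u_j)$ by the infimum plus the variation of $\phi$ on $[u_{j-1},u_j]$, and sum.
\end{proof}

\section{Densities of arbitrary order}

This section proves the upper bounds in Theorem~\ref{thm:rate} and in parts (i) and (iii) of Theorem~\ref{thm:exact}. All lower bounds are in Appendix~\ref{app}. We start with a finite version of a known mixture representation; see Lef\`evre and Loisel~\cite{ll}. For $s\le t$, the minimum of a uniformly random $s$-element subset of $[t]$ has density
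\[
p_{s,t}(x)=\binom{t-x}{s-1}\binom ts^{-1}\mathbf 1\{x\le t\}.
\]

\begin{lem}\label{lem:mix}
If $1\le r\le\min(\ell,k)$, then each $f\in\sF_{k,\ell}$ is a convex combination of the $p_{r,t}$ with $r\le t<k$ and the $p_{s,k}$ with $1\le s\le r$.
\end{lem}
\begin{proof}
We have
\[
f(x)=\sum_{t=r}^{k-1}\nabla^rf(t-r+1)\binom{t-x}{r-1}\mathbf 1\{x\le t\}+\sum_{j=0}^{r-1}\nabla^jf(k-j)\binom{k-x}j,
\]
since the two sides have the same $r$-th differences, and the same $j$-th difference at $k-j$ for each $j<r$. All coefficients are non-negative.
\end{proof}

\begin{prop}\label{prop:poly}
Let $w\ge1$, $k\ge21w$ and $m\in[k]$. There is an estimate such that, for all $f\in\sF_{k,\ell}$ and a universal $C$,
\[
\E\sum_{x=m}^k|\hat f_n(x)-f(x)|\le\frac3{\Lambda_\ell(w)}+C\sqrt{\frac wn\Bigl(1+\log\frac k{\max(m,w)}\Bigr)}.
\]
\end{prop}
\begin{proof}
Let $r=\min(\ell,\lceil6w\rceil)\le7w$ and $\eta=r/(21w)\le1/3$. Lemma~\ref{lem:Lambda} gives $\eta^r\le1/\Lambda_\ell(w)$: if $r=\ell$ then $1+6w/\ell\le1/\eta$, and otherwise $\eta^r\le e^{-6w}$.

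Partition $[k]$ into intervals from right to left. The interval with right endpoint $b$ has length $\max(r,\lfloor\eta b\rfloor)$, except that the last one is cut off at $1$. Keep the intervals which meet $[m,k]$, and work on their union. Let $V$ be the space of functions which are polynomials of degree less than $r$ on each interval. While $b\ge21w$, each step multiplies $b$ by at most $1-\eta/2$. After that, at most $21w/r+1$ intervals remain. Hence
\[
\dim V\le42w\bigl(1+\log(k/\max(m,w))\bigr).
\]

Each $p_{s,k}$ with $s\le r$ belongs to $V$. The density $p_{r,t}$ can fail to be a polynomial of degree less than $r$ only on the interval $[a,b]$ containing $t$, and only if this interval has more than $r$ points. In that case its mass there is
\[
\binom{t-a+1}r\binom tr^{-1}\le\Bigl(\frac{t-a+1}t\Bigr)^r\le\Bigl(\frac{b-a+1}b\Bigr)^r\le\eta^r.
\]
By Lemma~\ref{lem:mix}, some $g\in V$ therefore has $\|f-g\|_1\le1/\Lambda_\ell(w)$.

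The seminorm $\|u\|_V=\sup_{v\in V}|\sum_xu(x)\sign v(x)|$ is at most $\|u\|_1$, with equality on $V$. Let $\hat f_n\in V$ minimize $\|\hat f_n-\hat p_n\|_V$. Then
\[
\|\hat f_n-f\|_1\le2\|\hat p_n-g\|_V+\|g-f\|_1\le2\|\hat p_n-f\|_V+3\|g-f\|_1,
\]
and Theorem~\ref{thm:vc} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
If $\omega\le1$, then $\eps\asymp1$ and the zero estimate suffices. If $k\le21\omega$, then $D\asymp k$, and $\E\|\hat p_n-f\|_1\le\sqrt{k/n}$. Otherwise, apply Proposition~\ref{prop:poly} with $w=\omega$ and $m=1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exact}(i) and (iii)]
By Theorem~\ref{thm:clt} and concavity,
\[
\E\|\hat p_n-f\|_1\le\sum_x\sqrt{\frac{2f(x)(1-f(x))}{\pi n}}+\frac kn\le\sqrt{\frac{2(k-1)}{\pi n}}+\frac kn.
\]
In case (i) we have $k/n\sim\eps^2\to0$, so the last term is of lower order. In case (iii), use the zero estimate.
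\end{proof}

\section{Densities of growing order}

We now prove the upper bound in Theorem~\ref{thm:exact}(ii) when $\ell\to\infty$. Thus $\omega,L\to\infty$ and $\eps\sim\sqrt{\omega L/n}$. Fix $\delta\in(0,1/10)$, write $C_\delta$ for constants depending only on $\delta$, and set
\[
w=(1+\delta)\omega,\qquad r=\min(\ell,\lceil8\omega/\delta\rceil),\qquad M=\tfrac14\log L,\qquad x_0=\lceil e^M\omega\rceil.
\]
Then $r,M\to\infty$, $(r+w)/x_0\to0$, and $\Lambda_r(w)\le(C_\delta w/r)^r$.

Call a quantity \emph{negligible} if it is at most $e^{o(r)}/\Lambda_r(w)$. A negligible quantity is $o(\eps)$. To see this, let $m=\min(\ell,\lfloor\omega\rfloor)$, so that $m\ge\delta r/9$ eventually. Lemma~\ref{lem:Lambda} gives $\Lambda_\ell(w)\ge e^{\delta m/3}/\eps$. If $r<\ell$, then $m=\lfloor\omega\rfloor$ and $\Lambda_\ell(w)/\Lambda_r(w)\le e^{w^2/(2r)}\le e^{\delta\omega/8}$. In either case, $\Lambda_r(w)\ge e^{\delta m/6}/\eps$ eventually.

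\subsection{A kernel estimator on the logarithmic scale}

With $\sinc u=(\sin u)/u$, let
\[
K(u)=\frac{\sin((1+2\delta)wu)}{\pi u}\,\sinc(\delta wu)\,\sinc(\delta wu/r)^r.
\]
Its Fourier transform $\widehat K(\theta)=\int K(u)e^{-\ii\theta u}du$ is the indicator of $\{|\theta|\le(1+2\delta)w\}$, convolved with the uniform density on $[-\delta w,\delta w]$ and with $r$ uniform densities on $[-\delta w/r,\delta w/r]$. So $0\le\widehat K\le1$, and $\widehat K(\theta)$ equals $1$ for $|\theta|\le w$ and $0$ for $|\theta|\ge(1+4\delta)w$. Moreover,
\begin{equation}\label{eq:Khat}
\|K\|_2^2\le\frac{(1+4\delta)w}\pi,\qquad|\widehat K'|\le\frac1{\delta w},\qquad|\widehat K^{(j)}|\le\Bigl(\frac r{\delta w}\Bigr)^j\quad(j\le r).
\end{equation}
Since $|\sinc z|\le e^{|\Im z|}\min(1,1/|z|)$, we also have
\[
|K(u+\ii v)|\le\frac{C_\delta we^{2w|v|}}{(1+w|u|)^2}\min\Bigl\{1,\Bigl(\frac r{\delta w|u|}\Bigr)^r\Bigr\}.
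\]
Let $\nu=\nu_{x_0}$, and let $\bar\nu$ be the sum of $\nu$ and Lebesgue measure. By Lemma~\ref{lem:sum}, for all complex $z$,
\begin{equation}\label{eq:Ktail}
\int|K(u-z)|\,\bar\nu(du)\le C_\delta e^{2w|\Im z|},\qquad\int_{|u-\Re z|\ge M/2}|K(u-z)|\,\bar\nu(du)\le C_\delta\eta e^{2w|\Im z|},
\end{equation}
where $\eta=(2r/(\delta wM))^r$ is negligible.

On the set $\sY$ of integers in $[e^Mx_0,e^{-2M}k]$, we use the estimate
\[
\hat f_n(y)=\frac1{ny}\sum_{i=1}^nK(\log y-\log X_i)\mathbf 1\{X_i\ge x_0\}.
\]

\begin{prop}\label{prop:var}
Uniformly in $f$,
\[
\E\sum_{y\in\sY}|\hat f_n(y)-\E\hat f_n(y)|\le\frac{1+o(1)}\pi\sqrt{\frac{2(1+4\delta)wL}n}.
\]
\end{prop}
\begin{proof}
We have $|K|\le w$ on $\R$ and $\sum_{y\in\sY}1/y\le L$. By Theorem~\ref{thm:clt} and the Cauchy--Schwarz inequality, the left side is at most
\[
\sqrt{\frac{2L}{\pi n}}\Bigl(\sum_xf(x)\sum_{y\in\sY}\frac{K(\log y-\log x)^2}y\Bigr)^{1/2}+\frac{2wL}n.
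\]
As $\mathrm V(K^2)\le2\|K\|_2\|K'\|_2\le4w\|K\|_2^2$, Lemma~\ref{lem:sum} bounds the inner sum by $(1+4w/x_0)\|K\|_2^2$. Now use \eqref{eq:Khat} and $wL/n\to0$.
\end{proof}

\subsection{The bias of the kernel estimator}

For a function $g$ on $\R$, put
\[
\sK g(u)=\int K(u-v)g(v)\,\nu(dv),\qquad\|g\|_{\sY}=\sum_{y\in\sY}\frac{|g(\log y)|}y.
\]
Extend $f$ by zero beyond $k$. If $f(x)=g(\log x)/x$ for all integers $x\ge x_0$, then the $L_1$ bias on $\sY$ equals $\|\sK g-g\|_{\sY}$. We first bound this quantity for translates of the probability densities
\[
\phi_j(u)=je^u(1-e^u)^{j-1}\mathbf 1\{u\le0\}.
\]
A beta integral shows that $\widehat\phi_j(\theta)=\prod_{m=1}^jm/(m-\ii\theta)$, so $|\widehat\phi_j|=1/\Lambda_j$.

\begin{lem}\label{lem:bias}
Let $g=\phi_j(\cdot-\log t)$. Uniformly in $1\le j\le r$ and $t\in[k]$, we have $\|\sK g-g\|_{\sY}\le e^{o(r)}/\Lambda_j(w)$. If $t=k$, then $\|\sK g-g\|_{\sY}$ is negligible, uniformly in $j$.
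\end{lem}
\begin{proof}
Let $G=K*g$ and $h=g-G$. Then $h$ is a translate of $h_j=\phi_j-K*\phi_j$, and
\begin{equation}\label{eq:split}
\sK g-g=(\sK h-K*h-h)+(\sK G-K*G).
\end{equation}

\emph{The first term.} The transform $\widehat h_j=(1-\widehat K)\widehat\phi_j$ vanishes on $[-w,w]$. For $|\theta|\ge w$,
\[
|\widehat\phi_j(\theta)|\le\frac{\sqrt2\,w}{|\theta|\Lambda_j(w)},\qquad|\widehat\phi_j'(\theta)|\le\frac j{|\theta|}|\widehat\phi_j(\theta)|.
\]
Carlson's inequality $\|h\|_1^2\le C\|\widehat h\|_2\|\widehat h'\|_2$ and \eqref{eq:Khat} now give $\|h_j\|_1\le C_\delta\sqrt j/\Lambda_j(w)$.

From the Fourier transforms, $h_j'=j(h_j-h_{j-1})$ as measures, where $\phi_0$ is the unit mass at $0$, $\Lambda_0=1$, and $h_0$ has norm at most $C_\delta$. Since $\Lambda_j(w)\le(1+w/j)\Lambda_{j-1}(w)$, it follows that $\mathrm V(h_j)\le C_\delta\sqrt r\,(r+w)/\Lambda_j(w)$. By Lemma~\ref{lem:sum},
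\begin{equation}\label{eq:h}
\int|h|\,d\bar\nu\le C_\delta\sqrt r/\Lambda_j(w).
\end{equation}
By \eqref{eq:Ktail}, the $\|\cdot\|_{\sY}$-norm of the first term of \eqref{eq:split} satisfies a bound of the same form.

\emph{The first term when $t=k$.} Let $|\theta|\ge w$. On the disc $|z-\theta|\le|\theta|/2$ we have $|m-\ii z|\ge|m-\ii\theta|/2$, and hence $|\widehat\phi_j(z)|\le2^r/|\theta|$. Cauchy's estimate gives $|\widehat\phi_j^{(q)}(\theta)|\le2^r(2r/|\theta|)^q/|\theta|$ for $q\le r$. By Leibniz's rule and \eqref{eq:Khat}, $\|\widehat h_j^{(r)}\|_1\le(C_\delta r/w)^r$, so that
\[
|h_j(u)|\le\Bigl(\frac{C_\delta r}{w|u|}\Bigr)^r\qquad(u\ne0).
\]
By Lemma~\ref{lem:sum}, the integral of $|h|$ against $\bar\nu$ over $(-\infty,\log k-M]$ is at most $CM(C_\delta r/(wM))^r$, which is negligible. The rest of the line is at distance at least $M$ from $\log\sY$. By \eqref{eq:Ktail} and \eqref{eq:h}, it contributes at most $C_\delta\sqrt r\,\eta$. So the first term of \eqref{eq:split} is negligible.

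\emph{The second term.} We show that this term is always negligible. Let $c=x_0-1/2$ and $H_y(z)=K(\log y-\log z)G(\log z)/z$. Then
\[
(\sK G-K*G)(\log y)=\sum_{x\ge x_0}H_y(x)-\int_0^\infty H_y(x)\,dx.
\]
By \eqref{eq:Ktail}, the integral over $(0,c)$ contributes at most $C_\delta\eta\|G\|_1\le C_\delta\eta$ to the norm. The function $G$ is entire, with $|G(z)|\le C_\delta we^{2w|\Im z|}$. Thus $H_y$ is analytic on $\Re z\ge c$, where it is $O(|z|^{-1}\log^{-2}|z|)$ at infinity. The midpoint form of the Abel--Plana formula gives
\[
\Bigl|\sum_{x\ge x_0}H_y(x)-\int_c^\infty H_y(x)\,dx\Bigr|\le\int_{-\infty}^\infty\frac{|H_y(c+\ii v)|}{e^{2\pi|v|}+1}\,dv.
\]
For $z=c+\ii v$ we have $|\Im\log z|\le|v|/c$, and $c\ge4w$ eventually. So \eqref{eq:Ktail} yields $\sum_{y\in\sY}|H_y(z)|/y\le C_\delta e^{|v|}$. If $|v|\le c$, this improves to $C_\delta\eta e^{|v|}$, because $\log y-\log|z|\ge M/2$. The second term therefore has norm at most $C_\delta(\eta+e^{-5c})$. This is negligible, as $\Lambda_r(w)\le e^{6w}$.
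\end{proof}

\begin{prop}\label{prop:bias}
Uniformly in $f\in\sF_{k,\ell}$, the bias $\sum_{y\in\sY}|\E\hat f_n(y)-f(y)|$ is negligible.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mix}, we may take $f=p_{s,t}$ with $s\le r$, where $s=r$ or $t=k$. If $t<x_0$ the bias is zero, so assume that $t\ge x_0$. Expanding $\prod_{m=0}^{s-2}(t-x-m)$ in powers of $t-x$, we get
\[
p_{s,t}(x)=\sum_{j=1}^sb_j\frac{\phi_j(\log x-\log t)}x,\qquad|b_j|\le r\Bigl(1-\frac rt\Bigr)^{-r}\binom{s-1}{s-j}\Bigl(\frac rt\Bigr)^{s-j}.
\]
In particular $\sum_j|b_j|\le e^{o(r)}$, and Lemma~\ref{lem:bias} settles the case $t=k$. For $s=r$, note that
\[
\frac{\Lambda_r(w)}{\Lambda_j(w)}\le(r+w)^{r-j}\frac{j!}{r!}\le\Bigl(\frac{e(r+w)}r\Bigr)^{r-j}.
\]
Lemma~\ref{lem:bias} and the binomial theorem then bound the bias by
\[
\frac{e^{o(r)}}{\Lambda_r(w)}\Bigl(1+\frac{e(r+w)}t\Bigr)^{r-1}=\frac{e^{o(r)}}{\Lambda_r(w)}.\qedhere
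\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}(ii) for $\ell\to\infty$]
To the left of $\sY$, use $\hat p_n$. Its expected error there is at most $\sqrt{e^Mx_0/n}=o(\eps)$. To the right of $\sY$, use Proposition~\ref{prop:poly} with $M\omega$ in place of $w$. By Lemma~\ref{lem:Lambda}, the error is at most $3\eps/\sqrt M+C\sqrt{M(1+2M)\omega/n}=o(\eps)$. Propositions~\ref{prop:var} and~\ref{prop:bias} now give
\[
\limsup\frac{\sR_n(\sF_{k,\ell})}\eps\le\frac{\sqrt{(1+\delta)(1+4\delta)}}{\pi\sqrt2}.
\]
Let $\delta\to0$.
\end{proof}

\section{Densities of fixed order}\label{sec:fixed}

In this section $\ell<\infty$ is fixed, and constants may depend on it. We prove the remaining upper bound by running a nearly optimal white noise estimator on many short blocks.

\subsection{An estimator in white noise}

The orthonormal polynomials on a regular grid, viewed as step functions, converge uniformly to the Legendre polynomials as the grid is refined; this follows from the Gram--Schmidt formulas. In particular, orthogonal projection onto $\sP$, on an interval or on a regular grid, has $L_1$ operator norm at most some $A=A(\ell)$. Fix an integer $q$ with $(1+A)q^{-\ell}\le1/16$.

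Let $\Pi$ be the orthogonal projection onto the functions which belong to $\sP$ on each piece $[i/q,(i+1)/q)$. Write $\Pi Y=\sum_ie_i\int e_i\,dY$, where $(e_i)$ is an orthonormal basis of its range. When $\mu$ is a unit mass at $s$, the function $g_\mu$ is a polynomial on every piece except one having $s$ in its interior, where its $L_1$-norm is at most $q^{-\ell}$. So, for an interval $J$ with integer endpoints and interior $J^\circ$,
\begin{equation}\label{eq:lin}
\|\Pi Y-g_\mu-P\|_{L_1(J)}\le\mu(J^\circ)/16+N_J,\qquad N_J=\|\Pi W\|_{L_1(J)},\qquad\E N_J^2\le q\ell|J|^2.
\end{equation}

Let $\psi_j$ be the orthonormal Legendre polynomial of degree $j$ on $[0,T]$, and let $Y_j=\int\psi_j\,dY$. Call an estimator \emph{regular} if it has the form
\[
\Pi Y+\Psi(Y_\ell,\dots,Y_d)
\]
for some $d$ and some bounded continuous map $\Psi$ into $L_1[0,T]$. The risk of such an estimator does not depend on $P$. Define $\rho^*(T)$ like $\rho(T)$, with the infimum restricted to regular estimators, and let $\gamma^*=\liminf_{T\to\infty}\rho^*(T)/T$. By \eqref{eq:lin}, $\gamma_\ell\le\gamma^*\le\sqrt{q\ell}$. Lemma~\ref{lem:prior} in the appendix shows that $\gamma^*=\gamma_\ell$.

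\subsection{A blockwise estimator}

Fix $T$, $\delta>0$, and a regular estimator which comes within $\delta$ of $\rho^*(T)$. For $f\in\sF_{k,\ell}$, put $\lambda=nf$. By Lemma~\ref{lem:mix},
\begin{equation}\label{eq:lambda}
\lambda(x)=P(x)+\sum_ta_t\binom{t-x}{\ell-1}\mathbf 1\{x\le t\},\qquad P\in\sP,\quad a_t\ge0,\quad\sum_ta_t\binom t\ell\le n.
\end{equation}
Let $I$ be a block of $Th$ consecutive points of $[k]$, where $h$ is a large multiple of $q$. Identify its points, in order, with the cells of length $1/h$ in $[0,T]$. Let $\Pi_h$ and $\psi_{j,h}$ be the grid versions of $\Pi$ and $\psi_j$, and let $N(x)=n\hat p_n(x)$. Set
\[
S=\sum_{x\in I}\lambda(x),\qquad\sigma=\sqrt{S/T},\qquad\hat\sigma=\Bigl(\frac1T\sum_{x\in I}N(x)\Bigr)^{1/2},\qquad U=h^\ell\sum_{t\in I}a_t.
\]
We estimate $\lambda$ on $I$ by
\[
\hat\lambda=\Pi_hN+\frac{\hat\sigma}h\,\Psi(\widehat Y_\ell,\dots,\widehat Y_d),\qquad\widehat Y_j=\frac1{\hat\sigma}\sum_{x\in I}\psi_{j,h}(x)N(x).
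\]
Here the value of $\Psi$ is averaged over each cell, and $\hat\lambda=0$ if $\hat\sigma=0$.

\begin{prop}\label{prop:block}
There are $B,\eta>0$, depending only on $\ell,T,\Psi,\delta$, such that for $h\ge1/\eta$,
\begin{equation}\label{eq:crude}
\E\sum_{x\in I}|\hat\lambda(x)-\lambda(x)|\le U/16+B\sigma.
\end{equation}
If in addition $1/\eta\le S\le\eta n$ and $\max_I\lambda\le(1+\eta)\min_I\lambda$, then
\begin{equation}\label{eq:fine}
\E\sum_{x\in I}|\hat\lambda(x)-\lambda(x)|\le U+(\rho^*(T)+2\delta)\sigma.
\end{equation}
\end{prop}
\begin{proof}
As in \eqref{eq:lin}, the bias of $\Pi_hN$ is at most $U/16$. The diagonal entries of $\Pi_h$ are $O(1/h)$, so the Cauchy--Schwarz inequality gives $\E(\sum_I|\Pi_h(N-\lambda)|)^2=O(\sigma^2)$. Since $\E\hat\sigma^2=\sigma^2$ and $\Psi$ is bounded, \eqref{eq:crude} follows.

Suppose that \eqref{eq:fine} fails along a sequence of instances with $\eta\to0$. By \eqref{eq:crude}, $U\le2B\sigma$ along it. Let $\mu_h$ place mass $h^\ell a_t/\sigma$ at the right end of the cell of $t$, for each $t\in I$. Then $|\mu_h|=U/\sigma$, and we may assume that $\mu_h$ converges weakly to some $\mu$. By \eqref{eq:lambda}, $h\lambda/\sigma$ is the sum of a grid polynomial of degree less than $\ell$ and a step function converging to $g_\mu$ in $L_2[0,T]$. The grid polynomial is reproduced by $\Pi_h$ and is orthogonal to $\psi_{j,h}$ for $j\ge\ell$, so it cancels from the error.

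For finitely many grid functions $e_h$ with uniform limits $e$, the sums $\sigma^{-1}\sum_Ie_h(N-\lambda)$ converge jointly in law to the integrals $\int e\,dW$. This is Lindeberg's theorem: we have $\sigma\to\infty$ and $h\lambda/\sigma^2\to1$ uniformly on $I$, and the multinomial correction to the covariances is $O(S/n)$. Also $\hat\sigma/\sigma\to1$ in probability. Hence $\sigma^{-1}\sum_I|\hat\lambda-\lambda|$ converges in law to the loss of the regular estimator at $g_\mu$. Its second moment is bounded, so its mean converges to a limit which is at most $|\mu|+\rho^*(T)+\delta$. As $U/\sigma\to|\mu|$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}(ii) for fixed $\ell$]
Fix $z>0$, and let $w=z\omega$ and $x_0=\lceil w\sqrt L\rceil$. Starting at $x_0$, lay down consecutive blocks for as long as they fit in $[k]$, using $h=q\lfloor x/(qw)\rfloor\sim x/w$ for the block which starts at $x$. There are $(1+o(1))wL/T=o(n)$ blocks, and on each we estimate $f$ by $\hat\lambda/n$. Below $x_0$ we use $\hat p_n$. The remaining points lie in $[k/2,k]$, and there we use Proposition~\ref{prop:poly} with $w\sqrt L$ in place of $w$. These two ends contribute $o(\eps)$.

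Summing over blocks, \eqref{eq:lambda} and the Cauchy--Schwarz inequality give
\[
\sum U\le(1+o(1))\frac{\ell!\,n}{w^\ell},\qquad\sum\sigma\le(1+o(1))\frac{\sqrt{nwL}}T.
\]
Since $f(x)\le1/x$, every block has $S/n\le T/w\to0$. The blocks with $S<1/\eta$ have total mass $\sum S=o(n)$. The blocks with $\max_I\lambda>(1+\eta)\min_I\lambda$ have total mass at most
\[
(1+1/\eta)\sum_I|I|\bigl(\max_I\lambda-\min_I\lambda\bigr)\le(1+1/\eta)\frac Tw\sum_{x<k}x\nabla\lambda(x)=O(n/w)=o(n).
\]
By Cauchy--Schwarz again, these two kinds of blocks contribute $o(\sqrt{nwL})$ to $\sum\sigma$. Apply \eqref{eq:crude} to them and \eqref{eq:fine} to the others. As $\ell!\,\omega^{-\ell}\sim\eps\sim\sqrt{\omega L/n}$, we obtain
\[
\limsup\frac{\sR_n(\sF_{k,\ell})}\eps\le\frac12\Bigl(z^{-\ell}+\frac{\rho^*(T)+2\delta}T\sqrt z\Bigr).
\]
Let $T\to\infty$ along a sequence realizing $\gamma^*=\gamma_\ell$, and optimize over $z$.
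\end{proof}

\section{Discussion}

Theorem~\ref{thm:exact} leaves out the two transition windows $k\asymp\omega$ and $\omega\asymp1$. There, we know the risk only within the universal constants of Theorem~\ref{thm:rate}. We expect limiting profiles to exist in both windows.

The constant in Corollary~\ref{cor}(b) is asymptotic to $\sqrt{\ell/(2\pi^2e)}$ as $\ell\to\infty$, so the constants in \eqref{eq:conj} cannot be taken independent of $\ell$. We do not know a closed form for any $\gamma_\ell$, although $c_\ell\to c_\infty$ implies that $\gamma_\ell\to\sqrt2/\pi$.

Finally, our estimators are tuned using $\ell$. It would be interesting to know whether one estimator attains the exact constants for all $\ell$ at once.

\appendix
\section{Lower bounds}\label{app}

We first identify perturbations of $1/x$ which preserve $\ell$-monotonicity.

\begin{lem}\label{lem:band}
Let $G$ be a real function whose Fourier transform is supported in $[-w,w]$, with $\|G\|_\infty\le1/\Lambda_\ell(w)$. Then $F(x)=(1+G(\log x))/x$ satisfies $\nabla^jF\ge0$ on $(0,\infty)$ for all $j\le\ell$.
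\end{lem}
\begin{proof}
Writing $\partial$ for differentiation,
\[
(-1)^jF^{(j)}(x)=\frac{j!}{x^{j+1}}\Bigl(1+\Bigl[\prod_{m=1}^j(1-\partial/m)G\Bigr](\log x)\Bigr).
\]
Duffin and Schaeffer~\cite{ds} proved that a bounded real function $H$ with spectrum in $[-w,w]$ satisfies $H'^2+w^2H^2\le w^2\|H\|_\infty^2$. Hence $\|H-H'/m\|_\infty\le(1+w^2/m^2)^{1/2}\|H\|_\infty$. Applying this $j$ times shows that $(-1)^jF^{(j)}\ge0$, and $\nabla^jF$ is an average of this derivative.
\end{proof}

Fix $\delta\in(0,1/4)$. In this appendix, $K$ is an even real Schwartz function with $0\le\widehat K\le1$, where $\widehat K(\theta)=1$ for $|\theta|\le1-2\delta$ and $\widehat K(\theta)=0$ for $|\theta|\ge1-\delta$. Thus
\[
\|K\|_2^2\le K(0),\qquad K(0)\ge(1-2\delta)/\pi.
\]
Given $a,w>0$, define for $x,y\in[k]$
\[
u_x=\log(x-1+a),\qquad f_0(x)=\frac1{Z(x-1+a)},\qquad\kappa_y(x)=K(w(u_x-u_y)),
\]
where $Z\ge\log(1+k/a)$ makes $f_0$ a density. Write $\E_0$ for the mean under $f_0$. By Lemma~\ref{lem:sum},
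\begin{equation}\label{eq:moments}
\E_0|\kappa_y|^p\le\frac{\|K\|_p^p/w+C_\delta/a}{\log(1+k/a)},\qquad p=1,2.
\end{equation}

\begin{lem}\label{lem:zz}
Suppose that $b,s>0$ satisfy $K(0)-\E_0\kappa_y\ge b$ and $\E_0(\kappa_y-\E_0\kappa_y)^2\le s^2$ for all $y\in[k]$. Then
\[
\sR_n(\sF_{k,\ell})\ge\frac b{C_\delta}\min\Bigl\{\frac1{\Lambda_\ell(w)},\frac1{s\sqrt n}\Bigr\}.
\]
Along any sequence on which $\Lambda_\ell(w)\to\infty$ and $s\sqrt n/\Lambda_\ell(w)\to\infty$,
\[
\sR_n(\sF_{k,\ell})\ge(1-o(1))\frac b{s\sqrt{2\pi n}}.
\]
\end{lem}
\begin{proof}
Write $\Lambda=\Lambda_\ell(w)$. Take a real Schwartz function $\chi$ such that $\widehat\chi$ is supported in $[-1,1]$ and equals $1$ on the support of $\widehat K$. By Poisson summation,
\[
K(u-u')=\sum_{m\in\mathbb Z}K(m-u')\chi(u-m).
\]
Let $A=\sup_u\sum_m(|\chi(u-m)|+|K(u-m)|)$ and $\beta=1/(4A\Lambda)$. Let $(\theta_m)_{m\in\mathbb Z}$ be independent and uniform on $[-\beta,\beta]$, and set
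\[
G_\theta(x)=\sum_m\theta_m\chi(wu_x-m),\qquad f_\theta=f_0\,(1+G_\theta-\E_0G_\theta).
\]
The series is bounded by $1/(4\Lambda)$ for every real value of $u_x$. So $|f_\theta/f_0-1|\le1/(2\Lambda)$, and $f_\theta\in\sF_{k,\ell}$ by Lemma~\ref{lem:band}.

Fix $y$, and put $v_m=K(m-wu_y)$. For $\tau>0$,
\[
f_{\theta+\tau v}=f_\theta+\tau f_0\,(\kappa_y-\E_0\kappa_y),
\]
so this shift raises the density at $y$ by at least $\tau bf_0(y)$. Let $\Theta$ be the event that $\theta+\tau v$ also lies in $[-\beta,\beta]^{\mathbb Z}$. It has probability at least $1-2A^2\Lambda\tau$, and the shift preserves the prior measure on $\Theta$. Let $d(\tau)$ be the supremum, over $y$ and $\theta\in\Theta$, of the TV-distance between the laws of the sample under $f_\theta$ and $f_{\theta+\tau v}$.

Given an estimate, test $\theta$ against $\theta+\tau v$ by asking whether $\hat f_n(y)\ge f_\theta(y)+\tau bf_0(y)/2$. The two error probabilities add up to at least $1-d(\tau)$. An error under $\theta$ is an overestimate by at least $\tau bf_0(y)/2$, and an error under $\theta+\tau v$ is an underestimate by at least this much. Integrating over $\Theta$, we find that under the prior,
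\[
\Pr\bigl\{|\hat f_n(y)-f_\theta(y)|\ge\tau bf_0(y)/2\bigr\}\ge(1-2A^2\Lambda\tau)_+(1-d(\tau)).
\]
Integration in $\tau$ and summation over $y$ give
\begin{equation}\label{eq:zz}
\sR_n(\sF_{k,\ell})\ge\frac b4\int_0^\infty(1-2A^2\Lambda\tau)_+(1-d(\tau))\,d\tau.
\end{equation}
The $\chi^2$-divergence of $f_{\theta+\tau v}$ from $f_\theta$ is at most $2\tau^2s^2$. So $d(\tau)\le\tau s\sqrt n$ by Pinsker's inequality, and the first claim follows.

For the second, let $\tau=\zeta/(s\sqrt n)$ with $\zeta$ fixed. The likelihood ratio of one observation is $1+\xi$, where $\|\xi\|_\infty\to0$ and, under $f_\theta$, $\E\xi=0$ and $n\E\xi^2\le\zeta^2+o(1)$. For any choice of $y$ and $\theta$, the log-likelihood ratio of the sample thus converges along subsequences to a normal law with mean $-\zeta_1^2/2$ and variance $\zeta_1^2$, where $0\le\zeta_1\le\zeta$. Hence $\liminf(1-d(\tau))\ge2\Phi(-\zeta/2)$, with $\Phi$ the standard normal distribution function. Apply Fatou's lemma in \eqref{eq:zz}, and use $\int_0^\infty2\Phi(-\zeta/2)\,d\zeta=4/\sqrt{2\pi}$.
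\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:rate}}

Take $\delta=1/8$ and $a=w=\omega$. By \eqref{eq:moments}, $\E_0|\kappa_y|^p\le C/D$ for $p=1,2$. If $D$ exceeds a universal constant $D_0$, then Lemma~\ref{lem:zz} applies with $b=K(0)/2$ and $s^2=C/D$, and gives a lower bound of order $\eps$.

If $D\le D_0$, it suffices to obtain a bound of order $1/\sqrt n$. Mix the unit mass at $1$ and the uniform density with weights $t$ and $1-t$, for $t=1/2$ and for $t=1/2+1/(4\sqrt n)$. Both mixtures are in $\sF_{k,\infty}$, and their $L_1$-distance is at least $1/(4\sqrt n)$. The sample can be generated from $n$ Bernoulli$(t)$ variables, so by Pinsker's inequality its two laws are within TV-distance $1/2$. Le Cam's two-point argument gives $\sR_n(\sF_{k,\ell})\ge1/(32\sqrt n)$.\qed

\subsection{Proof of the lower bounds with explicit constants in Theorem~\ref{thm:exact}}

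\emph{Part (i).} Take $a=\sqrt{k\omega}$ and $w=\sqrt{a\omega}$, so that $k/a$, $a/w$ and $w/\omega$ all tend to $0$. Then $f_0\sim1/k$ uniformly. Since $w|u_x-u_y|\ge w|x-y|/(a+k)$, we have $\sum_{x\ne y}|\kappa_y(x)|\to0$ uniformly in $y$. We may therefore choose
\[
b\sim K(0)\frac{k-1}k,\qquad s\sim K(0)\frac{\sqrt{k-1}}k.
\]
Here $s\sqrt n\asymp\sqrt{n/k}\sim\Lambda_\ell(\omega)$, and $\Lambda_\ell(\omega)/\Lambda_\ell(w)\ge\sqrt{\omega/w}\to\infty$. The second part of Lemma~\ref{lem:zz} gives the claim.

\emph{Part (ii) for $\ell\to\infty$.} Take $w=\omega/(1+\delta)$ and $a=\omega L$, so that $\log(1+k/a)\sim L$. By \eqref{eq:moments}, we may choose $b\sim K(0)$ and $s^2\sim K(0)/(wL)$. Again $s\sqrt n\asymp\Lambda_\ell(\omega)$, and $\Lambda_\ell(\omega)/\Lambda_\ell(w)\to\infty$ by Lemma~\ref{lem:Lambda}, because $\ell,w\to\infty$. Lemma~\ref{lem:zz} gives
\[
\liminf\frac{\sR_n(\sF_{k,\ell})}\eps\ge\frac1{\pi\sqrt2}\sqrt{\frac{1-2\delta}{1+\delta}},
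\]
and we let $\delta\to0$.

\emph{Part (iii).} By \eqref{eq:omega}, $n=o(\log k)$. Fix $\delta>0$. If $A$ is a large enough constant, then the density $q_i\in\sF_{k,\infty}$ proportional to $\exp(-x/A^{2i})$ gives mass at least $1-\delta$ to the window $(A^{2i-1},A^{2i+1}]$, for every $i\ge1$ with $A^{2i+1}\le k$. There are $Q\asymp\log k$ such indices. Let $J=\lceil n/\delta\rceil=o(Q)$, and let $f=J^{-1}\sum_{j=1}^Jq_{I_j}$ with $I_1,\dots,I_J$ independent and uniform on $[Q]$.

Reveal the component $j$, and its index $I_j$, from which each observation was drawn. At least $(1-\delta)J$ indices stay hidden, and they remain independent and uniform. Let $f,f'$ be two independent draws from the posterior. Comparing them on the union of the windows of the hidden indices of $f$, we get $\E\TV(f,f')\ge(1-\delta)(1-2\delta-J/Q)$. By the triangle inequality, the Bayes risk is at least half of this. Let $\delta\to0$.\qed

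\subsection{Proof of the lower bound in Theorem~\ref{thm:exact}(ii) for fixed order}

To the left of the support of $\mu$, the function $g_\mu$ coincides with the polynomial
\[
P_\mu(t)=\int\frac{(s-t)^{\ell-1}}{(\ell-1)!}\,\mu(ds),
\]
whose leading coefficient determines $|\mu|$. Observations outside a block can reveal this polynomial. To make different blocks independent, we need a nearly least favorable prior under which it is not random.

\begin{lem}\label{lem:prior}
For every $\delta>0$, there are arbitrarily large integers $T$ and a prior on finitely many nonzero measures $\mu\ge0$ on $[0,T]$, all with the same $P_\mu$, such that the $L_1$ Bayes risk for estimating $g_\mu$ from $dY=g_\mu\,dt+dW$ on $[0,T]$ is at least $|\mu|+(\gamma^*-\delta)T$. In particular, $\gamma^*=\gamma_\ell$.
\end{lem}
\begin{proof}
Constants $C$ depend only on $\ell$. It is enough to prove the first claim with $C\delta$ in place of $\delta$, for small $\delta$. Let $T$ be large, so that $\rho^*(T)\ge(\gamma^*-\delta)T$, and put $R=T/\delta$.

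\emph{Step 1: a first prior.} Consider the convex set of regular estimators with $\|\Psi\|_1\le R$. By \eqref{eq:lin}, their penalized risk $\E\|\hat g-g_\mu\|_1-|\mu|$ is negative when $|\mu|>4R$. The measures with $|\mu|\le4R$ form a weakly compact set. The penalized risk is continuous on it, because $\mu\mapsto g_\mu$ is continuous into $L_2$, and it is convex in the estimator. Fan's minimax theorem~\cite{fan} allows one to interchange maximum and infimum for a payoff which is concave and continuous on a compact convex set, and convex in the other variable. It yields a prior $\pi$ on $\{|\mu|\le4R\}$ such that, with $P=0$ and $\mu$ drawn from $\pi$,
\begin{equation}\label{eq:pi}
\E\|\hat g-g_\mu\|_1-\E|\mu|\ge(\gamma^*-\delta)T
\end{equation}
for all of these estimators.

The inequality extends to every possibly randomized estimator $\Pi Y+\Psi(Y)$ such that $\|\Psi\|_1\le R$ and $\Psi$ is unchanged when a drift in $\sP$ is added to $Y$. Indeed, randomization is removed by Jensen's inequality. Then $\Psi$ is a function of $(Y_j)_{j\ge\ell}$. Conditioning on finitely many of these coordinates and mollifying approximates it in mean by continuous maps into the same ball.

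Since $|\mu|\le4T/\delta$, averaging gives integers $a\in[0,\delta T]$ and $b\in[T-\delta T,T]$ with
\begin{equation}\label{eq:ends}
\E\mu([a,a+1])+\E\mu([b-1,b])\le C\delta^{-2}.
\end{equation}
Let $\mu'$ be the restriction of $\mu$ to $[a,b]$.

\emph{Step 2: randomizing the ends.} Let $H=\delta^{-4}$ and $B=\delta^{12}$. Equip $\sP$ with the norm of $L_2[b-1,b]$. The polynomials $(b+iB/\ell-t)^{\ell-1}$, $1\le i\le\ell$, form a basis of $\sP$. By scaling, the coordinates of a polynomial of norm at most $H$ are at most $CHB^{1-\ell}$ in absolute value. Adding a constant to all coordinates, we obtain a ball of radius $H$ in $\sP$, each of whose elements equals $P_{\mu_+}$ for a nonzero measure $\mu_+\ge0$ on $(b,b+B]$ with $|\mu_+|\le CHB^{1-\ell}$.

Let $\xi_+=P_{\mu_+}$ be uniform on this ball. In the same way, let $\xi_-=P_{\mu_-}$ be uniform on a ball of radius $H$ for the norm of $L_2[a,a+1]$, with $\mu_-$ supported on $[a-B,a)$. Take $\mu,\xi_-,\xi_+$ independent, and set
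\[
\tilde\mu=\mu_-+\mu'+\mu_+,\qquad Z=P_{\tilde\mu}=\xi_-+P_{\mu'}+\xi_+.
\]
In the \emph{new model}, we observe $Z$ together with $d\widetilde Y=g_{\tilde\mu}\,dt+dW$ on $[a-1,b+1]$. The drift on $[a,b]$ is $g_{\mu'}+\xi_+$. On $[a-1,a]$ it differs from $Z$, and on $[b,b+1]$ from $0$, by a function bounded by $CH$ and supported on an interval of length $B$. Replacing these two outer drifts by $Z$ and $0$ therefore changes the law of the model by at most $CH\sqrt B=C\delta^2$ in TV-distance.

\emph{Step 3: revealing $Z$ does not help.} Let $\hat g(\widetilde Y,Z)$ be any estimator in the new model, and let $\Delta$ be its expected $L_1$ loss on $[a,b]$. Replace it by $\Pi\widetilde Y$ whenever the two differ by more than $R$ in $L_1[a,b]$. By \eqref{eq:lin}, the loss of $\Pi\widetilde Y$ is at most $R/4+N$, where $N=N_{[a,b]}$. So the replacement can increase the loss only if $N>R/4$, and it increases the expected loss by at most
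\[
\E[2N\mathbf 1\{N>R/4\}]\le8\E N^2/R\le C\delta T.
\]

We now use this modified $\hat g$ in the model of Step 1. On $[a,b]$, the drift there is $g_{\mu'}+P_+$ for some $P_+\in\sP$. Put $P_-=P_++P_{\mu'}$. The drift is within $\mu([b-1,b])$ of $P_+$ on $[b-1,b]$, and within $\mu([a,a+1])$ of $P_-$ on $[a,a+1]$. Let $\widehat P_+$ and $\widehat P_-$ be the projections of $dY$ onto $\sP$ on these two intervals. By \eqref{eq:ends}, $\E\|\widehat P_\pm-P_\pm\|\le C\delta^{-2}$ in the respective norms. Draw independent copies $\xi_\pm'$ of $\xi_\pm$, and set
\[
Q=\widehat P_+-\xi_+',\qquad Z'=\widehat P_--Q+\xi_-'.
\]
Define $dY'=dY-Q\,dt$ on $[a,b]$. Extend it to $[a-1,a]$ and $[b,b+1]$ using fresh noise and the drifts $Z'$ and $0$. Output $\hat g(Y',Z')+Q$ on $[a,b]$, and $\Pi Y$ on the rest of $[0,T]$. Adding a drift $P\in\sP$ to $Y$ adds $P$ to $Q$ and leaves $(Y',Z')$ unchanged, so \eqref{eq:pi} applies to this estimator.

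With $\xi_+''=\xi_+'+P_+-\widehat P_+$ and $\xi_-''=\xi_-'+\widehat P_--P_-$, the drift of $Y'$ on $[a,b]$ is $g_{\mu'}+\xi_+''$, and $Z'=\xi_-''+P_{\mu'}+\xi_+''$. Given $(\mu,W)$, the $\xi_\pm''$ are independent and uniform on translates of our two balls. The expected TV-distance between their conditional law and the law of $(\xi_-,\xi_+)$ is thus at most $C\delta^{-2}/H=C\delta^2$. Together with Step 2, this shows that the joint law of parameters and data in the simulation is within $C\delta^2$ of that in the new model.

In both settings, the loss on $[a,b]$ differs by at most $R$ from that of the projection estimator, which is the same function of $(\mu,W)$. So the two expected losses differ by at most $CR\delta^2=C\delta T$. By \eqref{eq:lin}, the expected loss outside $[a,b]$ is at most $\E(|\mu|-|\mu'|)+C\delta T$. Now \eqref{eq:pi} gives
\[
\Delta\ge\E|\mu'|+(\gamma^*-C\delta)T.
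\]
For $T$ large, $|\mu_-|+|\mu_+|\le\delta T$. With $T'=b-a+2$, the Bayes risk in the new model is therefore at least $\E|\tilde\mu|+(\gamma^*-C\delta)T'$.

\emph{Step 4: conditioning.} The Bayes risk and $\E|\tilde\mu|$ are both averages over $Z$. So the last bound holds for the conditional prior given some value of $Z$, under which $P_{\tilde\mu}$ and $|\tilde\mu|$ are constant. The corresponding drifts are uniformly bounded and form a totally bounded subset of $L_2$. Moving the prior to a fine enough finite net of this set changes the Bayes risk by at most $\delta$. Translate $[a-1,b+1]$ to $[0,T']$ to obtain the first claim. It implies that $\rho(T')\ge(\gamma^*-C\delta)T'$ for arbitrarily large $T'$, whence $\gamma_\ell\ge\gamma^*$.
\end{proof}

We can now finish the proof. The upper bound of Section~\ref{sec:fixed} and Theorem~\ref{thm:rate} show that $\gamma_\ell>0$. Fix $0<\delta<\gamma_\ell$ and a prior as in Lemma~\ref{lem:prior}. Write $mT$ for the common mass and $bT$ for the Bayes risk, so that $m>0$ and $b\ge m+\gamma_\ell-\delta$. Define $z$ by $z^{-\ell}=m\sqrt z$, and put
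\[
w=(1+\delta)z\omega,\qquad\sigma=\frac{mw^\ell}{\ell!},\qquad x_j=w\sqrt L\Bigl(1+\frac Tw\Bigr)^j,\qquad h_j=\frac{x_j}w.
\]
Let $\mu_0,\mu_1,\dots$ be independent draws from the prior, and set
\[
F(x)=\sum_{j\ge0}\frac\sigma{h_j}\,g_{\mu_j}\Bigl(\frac{x-x_j}{h_j}\Bigr).
\]
This is a mixture of the functions $(s-x)^{\ell-1}\mathbf 1\{s>x\}/(\ell-1)!$, so its normalized restriction to $[k]$ is in $\sF_{k,\ell}$. The mixing measure gives the $j$-th block $[x_j,x_{j+1}]$ the mass
\[
mT\sigma h_j^{-\ell}\sim\int_{x_j}^{x_{j+1}}\ell!\,\sigma^2w\,s^{-\ell-1}\,ds.
\]
We have $x_{j+1}/x_j\to1$ and $\int_x^\infty(s-x)^{\ell-1}s^{-\ell-1}ds=1/(\ell x)$. Hence $F(x)\sim\sigma^2w/x$, uniformly over $x\ge x_0$ and over all draws. Likewise $F(x)\le F(0)=O(\sigma^2w/x_0)$ for $0\le x\le x_0$. By \eqref{eq:omega}, uniformly over all draws,
\[
S:=\sum_{x\in[k]}F(x)\sim\sigma^2wL\sim(1+\delta)^{2\ell+1}n.
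\]

Suppose that we observe independent Poisson variables with means $F(x)$, $x\in[k]$. Because $P_{\mu_i}$ is not random, on $[x_j,x_{j+1})$ the function $F$ is its $j$-th summand plus a deterministic polynomial. The blocks are therefore independent Bayes problems.

On the $j$-th block, $h_j\to\infty$, $\sigma\to\infty$ and $F\sim\sigma^2/h_j$. Replacing a reference value $\mu^0$ of $\mu_j$ by $\mu$ multiplies $F(x)$ by $1+e_\mu(x)$, where $e_\mu=O(1/\sigma)$. By Riemann sums,
\[
\sum_xF(x)e_\mu(x)e_{\mu'}(x)\to\int_0^T(g_\mu-g_{\mu^0})(g_{\mu'}-g_{\mu^0}).
\]
By Lindeberg's theorem, the finitely many likelihood ratios $\mathcal L_\mu$ converge jointly in law to those of the white noise model. Writing $\pi(\mu)$ for the prior weights, the Bayes risk on the block is
\[
\frac\sigma{h_j}\sum_x\E_{\mu^0}\min_{c\in\R}\sum_\mu\pi(\mu)\,\mathcal L_\mu\Bigl|c-g_\mu\Bigl(\frac{x-x_j}{h_j}\Bigr)\Bigr|.
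\]
By Fatou's lemma this is at least $(1-o(1))\sigma bT$. The argument applies to any sequence of blocks, so the bound is uniform in $j$. There are $(1+o(1))wL/T$ blocks inside $[1,k]$. Thus every estimate of $F$ has expected $L_1$-error at least $(1-o(1))\sigma bwL$.

Finally, let $\hat f_n$ be an estimate based on $n$ samples, with worst-case TV-risk $\mathfrak r$ over $\sF_{k,\ell}$. We may assume that $\|\hat f_n\|_1\le2$, since otherwise replacing it by $0$ reduces the loss. Let $N$ be the total Poisson count. If $N\ge n$, apply $\hat f_n$ to $n$ of the Poisson points taken in random order, and estimate $F$ by $N\hat f_n$. Otherwise, estimate $F$ by $0$. Given $F$, the expected error is at most
\[
2S\mathfrak r+2\E|N-S|+S\Pr\{N<n\}=2S\mathfrak r+O(\sqrt n),
\]
by Chebyshev's inequality. Since $1/\sqrt n=o(\eps)$, comparing the two bounds gives $\mathfrak r\ge(1-o(1))b/(2\sigma)-o(\eps)$. Moreover,
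\[
\frac b\sigma\sim\frac{b\sqrt z}{(1+\delta)^\ell}\,\eps,\qquad b\sqrt z\ge z^{-\ell}+(\gamma_\ell-\delta)\sqrt z.
\]
Bound the last expression from below by its infimum over $z>0$, and let $\delta\to0$. This gives $\liminf\sR_n(\sF_{k,\ell})/\eps\ge c_\ell$.\qed

\end{document}
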